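# Limits of stability selection on interacting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks that admit a new agent only if they remain linearly stable have been proposed as a model of biological architecture [J I Perotti *et al.*, Pap. Phys. **2**, 020005 (2010)]. What is known about them comes from simulations of a few hundred nodes. In this work, we study the large size limit of the same model rigorously. For all parameter values, we prove a power law bound on the degrees with which the surviving nodes arrived. Provided that extinctions spare a positive fraction of the nodes, the size then grows as $t^{1/2}$. The connectivity cannot decay as $n^{-(1+\epsilon)}$, and it is $O(1/n)$ once an arbitrarily small fraction of nodes is set aside. If the degree distribution has a limit, the whole network has connectivity of order $1/n$, and a power law limit must have exponent $\gamma>2$. Without extinctions, it must have $\gamma\ge3$.

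## I. Introduction

May showed that a large system with independent random interactions loses stability when its connectivity exceeds a threshold of order $1/n$ [1]. Living systems, however, are assembled gradually, and each addition is tested before the next one arrives. It is natural to ask how far such a history can take a network from May's ensemble.

Perotti, Billoni, Tamarit, Chialvo and Cannas turned this question into a growth model [2], which was examined further in Ref. [3]. Their simulations suggested several scaling laws. *(a) Connectivity:* $\mathcal C(n)\sim n^{-(1+\epsilon)}$, with $\epsilon$ between $0.1$ and $0.3$. *(b) Degree distribution:* $P(k)\sim k^{-\gamma}$, with $2<\gamma<3$ when enough extinctions are allowed. *(c) Growth:* $n(t)\sim t^{1/2}$ after $t$ trials.

A related growth rule was studied in Ref. [4], and sparsity has also been attributed to an optimization principle [5]. Analytical stability criteria exist for random graphs with prescribed degrees [6]. Limiting spectra are now known for sparse matrices with independent entries [7] and for very general variance profiles [8]. These results do not apply to a matrix that is conditioned on stability at every step, and we know of no earlier theorem on the asymptotics of this model. The difficulty is that stability alone does not limit the number of links: a triangular interaction matrix is stable however dense it is. One has to show that selection cannot find any such arrangement.

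Here we prove that the hubs themselves obstruct this kind of fine tuning. Under hypotheses stated below, this establishes (c), corrects the exponent in (a), and shows that the exponents in (b) require extinctions. The model is recalled in section II. The topological results are derived in section III from two theorems, which are proved in section IV. Section V discusses their scope.

## II. The Model

We follow the algorithm of Refs. [2, 3]. The Jacobian of a system of $n$ agents is $W-1$, where $W$ has zero diagonal. It is stable when all eigenvalues of $W$ have real part below one.

The process starts from a single node. In each trial, an integer $k$ is drawn uniformly from $\{1,\dots,n\}$, and $W$ is bordered by a new row and column. Each of the $2n$ new entries is independently nonzero with probability $k/n$, in which case it is uniform in $[-b,b]$. If the result is unstable, up to $q$ random neighbors of the newcomer are removed, one at a time, until stability is restored. If this fails, the trial is undone. A link is a nonzero entry of $W$, the degree of a node is its number of neighbors, and $\mathcal C(n)$ is the number of links divided by $n(n-1)$.

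We label the nodes in order of admission. After admission $v$, the node set is $V_v$, its size is $n_v$ and the matrix is $W_v$. The integer $k_j$ drawn for node $j$ is its *arrival degree* ($k_1=1$). We write $p_j=k_j/n_{j-1}$, denote by $d_j$ the number of links that $j$ brought, and set

$$N_v(k)=\#\{j\in V_v:\ k_j\ge k\}.$$

A run is *steady* if $\liminf n_T/T>0$. For $q=0$ every run is steady, since $n_T=T$. A run is *convergent* if the fraction of nodes of each degree $k$ tends to a limit $P(k)$ with $\sum_kP(k)=1$.

Constants $c,C$ depend only on $b$ and $q$ unless otherwise stated, and we omit integer roundings. Events of probability at most $T^Ce^{-\sqrt T}$ almost surely occur for finitely many $T$, so we discard them without comment.

A newcomer that lies on no directed cycle only adds the eigenvalue $0$ to $W$, and is admitted. For $n\ge2$, a trial with $k=1$ has an empty row with probability $(1-1/n)^n\ge1/4$. For $n=1$, at least half of the trials succeed. Every trial therefore succeeds with probability at least $1/(4n)$. If $Q_k$ is the law of the entries proposed with parameter $k$, this gives

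$$\Pr(k_j=k,\ \text{entries of }j\in\cdot\mid\text{past})\le4\,Q_k(\cdot).\tag{1}$$

For instance, $E[e^{d_j-5k_j}\mid\text{past}]\le4\sum_ke^{-k}<3$. Put $\psi(x)=x\log(eT/x)$. Markov's inequality and a union bound show that, for all $J\subset[1,T]$,

$$\sum_{j\in J}d_j\le5\sum_{j\in J}k_j+C\psi(|J|)+\sqrt T.\tag{2}$$

More generally, Eq. (1) limits how unlikely a selected structure can be. Fix $u<v\le T$ and condition on the first $u$ admissions. A *record* specifies $V_v$, the sizes $n_u,\dots,n_v$, a nonempty set $J\subset V_v\cap(u,v]$, and the $k_j$ for $j\in J$. Let $Q$ be the law under which the entries joining each $j\in J$ to the older nodes of $V_v$ are drawn with density $p_j$ and without selection. The *cost* of the record is

$$\Lambda=C\psi(|J|)+Cq\,\psi(v-u)+2\sum_{j\in J}\log k_j .$$

**Lemma 1.** *Attach to each record an event, determined by these entries and by the first $u$ admissions, whose $Q$-probability is at most $e^{-\Lambda-\sqrt T}$. The probability that some record occurs together with its event is at most $e^{-\sqrt T}$.*

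*Proof.* By Eq. (1), a record and its event occur with probability at most $4^{|J|}e^{-\Lambda-\sqrt T}$. There are at most $e^{Cq\psi(v-u)}$ choices of $V_v$ and of the sizes, and at most $e^{\psi(|J|)}$ sets $J$ of a given size. Sum over all records, using $\sum k^{-2}<2$. ∎

## III. Topological properties

The results of this section rest on two bounds for the arrival degrees.

**Theorem 1.** *For every $b>0$ and $q\ge0$ there is $A_0$ such that, almost surely, for all large $T$,*

$$N_v(k)\le A_0\,T\,k^{-1/25}\qquad\text{for all }v\le T,\ k\ge1.$$

Thus, although a typical candidate has degree of order $n$, a typical survivor in a steady run arrived with degree of order one. We use two consequences repeatedly. Every record that occurs costs at most $CT$. Also, in a steady run there is $K$ such that eventually three quarters of the nodes present have $k_j\le K$.

For $q=0$, we call $k$ *$\nu$-heavy at size $n$* if $N_n(k)\ge8nk^{-\nu}$.

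**Theorem 2.** *Let $q=0$ and $0<\nu<2$. The following hold almost surely.*

*(a) If $\nu<1$, every sufficiently large $k$ is $\nu$-heavy at only finitely many sizes.*

*(b) There is $K_0$ such that, for every $K_1$, there are infinitely many sizes at which no $k\in[K_0,K_1]$ is $\nu$-heavy.*

In the corollaries below, the constants may depend on the run.

### i. Connectivity

**Corollary 1.** *In almost every steady run:*

*(a) for each $\delta>0$, deleting at most $\delta n$ nodes leaves $O(n)$ links;*

*(b) $n\,\mathcal C(n)$ does not tend to zero;*

*(c) if the run is convergent, $n\,\mathcal C(n)$ eventually stays between two positive constants.*

*Proof.* Part (a) follows from Theorem 1 and Eq. (2), by deleting the nodes of largest arrival degree.

Suppose that at most $\zeta n$ nodes have neighbors, with $\zeta$ small and $n$ large. With probability at least $c$, a trial with $k\le1/\zeta$ has no double link and its row meets only isolated nodes. It then closes no directed cycle. Trials therefore succeed with probability at least $c/(\zeta n)$, and $\Pr(k_j\le K\mid\text{past})\le CK\zeta$. If the fraction of nonisolated nodes tended to zero, the law of large numbers for martingale differences would leave only $o(T)$ admissions with $k_j\le K$. This contradiction proves (b) and the lower bound in (c).

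For the upper bound, let $\lambda$ be the sum of $p_j$ over the younger half of $V_T$. Under $Q$, the numbers of nonzero entries $W_{ji}$ from that half to the different nodes $i$ of the older half are independent, with mean $\lambda$. Half of these numbers fall below $\lambda/2$ with probability at most $2^ne^{-\lambda n/32}$. By Lemma 1, either $\lambda\le CT/n$ or a quarter of all nodes have degree at least $\lambda/2$. In a steady convergent run, $\lambda$ is therefore bounded by some $\lambda_0$.

Take $\theta>0$ with $n_v\ge\theta v$ for all $v$. The younger half of $V_v$ contains all its labels above $(1-\theta/2)v$. Hence, for $v\le T$,

$$\sum_{j\in V_T,\ (1-\theta/2)v<j\le v}p_j\le\lambda_0 .\tag{3}$$

Summing over a geometric sequence of values of $v$ gives $\sum_{j\in V_T}k_j=O(T)$, and Eq. (2) completes the proof. ∎

The exponent $\epsilon>0$ is thus a finite size effect. For $q=0$, this is also easily seen for the average over runs used in Ref. [3]. A trial is isolated with probability below $1/(6n)$. For $n\ge2$, with probability at least $3/(8n)$, it has $k=1$ and exactly one of its row and column is empty. So each admitted node brings a link with probability at least $2/3$, and $\langle\mathcal C(n)\rangle\ge2/(3n)$.

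### ii. Degree distribution

We now turn to the full degree, which includes the links acquired after arrival.

**Corollary 2.** *In almost every steady convergent run, $\sum kP(k)<\infty$. If $q=0$, then $\sum k^\mu P(k)<\infty$ for every $\mu<2$. A limit $P(k)\sim k^{-\gamma}$ thus has $\gamma>2$ for every $q$, and $\gamma\ge3$ for $q=0$.*

*Proof.* The first claim follows from Corollary 1(c) and Fatou's lemma. Let $q=0$, and suppose that $\sum_{i\ge k}P(i)>2k^{-\mu}$ for infinitely many $k$, where $1<\mu<2$. Fix $\nu\in(\mu,2)$ with $\nu/4>1-1/\mu$. Take a large such $k$, and put $x=k^{-\mu}$ and $K=x^{-1/4}$.

By Theorem 2(b), there are arbitrarily large $n$ at which no value in $[K,x^{-25}]$ is $\nu$-heavy. Using Theorem 1 beyond that range, we get

$$\sum_{k_j>K}\log k_j\le Cnx^{\nu/4}\log(1/x).\tag{4}$$

At most $xn$ nodes have $k_j\ge(8/x)^{1/\nu}$. So there is a set $B$ of $xn$ nodes with degree at least $k$ and arrival degree below $(8/x)^{1/\nu}$. Its degrees add up to at least $nx^{1-1/\mu}$. By Eq. (2), the links brought by its own members contribute only $O(nx^{1-1/\nu})$.

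To count the other links, first regard $B$ as fixed. Let $Y_j$ be the number of links that $j$ brings to $B$, and let $x_j=|B\cap[1,j)|/(j-1)$. Define

$$\xi_j=Y_j-4k_jx_j-3\,\mathbf 1_{k_j>K}\log k_j .$$

Under $Q_i$ we have $Ee^{Y_j}\le e^{4ix_j}$. The mean of $(e^{\xi_j}-1)_+$ is then at most $4ix_j$ for $i\le K$, and at most $i^{-3}$ for $i>K$. By Eq. (1),

$$E[e^{\xi_j}\mid\text{past}]\le1+C(K^2x_j+K^{-2}).$$

Since $\sum x_j\le Cxn\log(1/x)$, a union bound gives $\sum\xi_j\le Cnx^{1/2}\log(1/x)$ for every $B$ of this size. Eq. (3) gives $\sum k_jx_j\le C\lambda_0xn\log(1/x)$. Together with Eq. (4), these yield $\sum Y_j=O(nx^{\nu/4}\log(1/x))$. For small $x$, both contributions are much smaller than $nx^{1-1/\mu}$, a contradiction. ∎

### iii. Network growth and clustering properties

**Corollary 3.** *In almost every steady run, $n(t)/t^{1/2}$ stays between two positive constants.*

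*Proof.* Each of the first $T$ admissions takes a geometric number of trials with mean at most $4T$. Eventually they take at most $8T^2$ trials in all, which gives the lower bound.

Conversely, the younger half of the $n$ nodes present arrived when the size was at least $n/2$, and at least $n/4$ of them have $k_j\le K$. A trial has both features with probability at most $2K/n$. The first $n^2/(16K)$ trials therefore contain $n/4$ such trials with probability at most $e^{-cn}$. Eventually, $t\ge n^2/(16K)$. ∎

We will also need the scarcity of short loops when $q=0$. Consider an undirected cycle of length $g$ among nodes with $k_j\le K$, counting a double link as $g=2$. Each edge $ij$ is brought by its younger end. By Eq. (1), the cycle has probability at most $\prod C_K/\max(i,j)\le\prod C_K/\sqrt{ij}$. Therefore

$$E[\text{number of such cycles at size }n]\le(C_K\log n)^g.\tag{5}$$

The count increases with $n$, so Markov's inequality along powers of two shows that it is almost surely $o(n)$.

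## IV. Dynamical properties

We now analyze the spectrum of the selected matrices through Girko's Hermitization [9]. Let $X=z-W_v$, with singular values $\sigma_1\ge\sigma_2\ge\dots$, and let $X_B$ be its principal submatrix on $B$. Define

$$U(z)=\log|\det(1-W_v/z)|,\qquad H_\eta(X)=\tfrac12\log\det(X^*X+\eta^2).$$

Stability makes $U$ harmonic for $\operatorname{Re}z>1$. We show that a supply of hubs makes $U$ nearly a function of $|z|$ alone. These two properties force $U$ to be small, whereas the same hubs make it large.

### i. Consequences of stability

Fix a large $\kappa\le T$, and call $j$ a *hub* if $k_j\ge\kappa$. Put $L=\log\kappa$ and $\phi(x)=x\log(e\kappa T/x)$. We assume that

$$N_v(k)\le T(\kappa/k)^{1/25}\qquad\text{for all }v\le T,\ k\ge1,\tag{6}$$

and apply Lemma 1 only to records compatible with this. In the proof of Theorem 1, Eq. (6) will hold by the choice of $\kappa$. Afterwards, it follows from that theorem.

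The variable $z=e^{s+i\vartheta}$ ranges over the sector $|\vartheta|\le\pi/3$, $4\le|z|\le\kappa^{60}$. Probabilistic estimates are needed only on the *grid* where $s$ and $\vartheta$ are multiples of $1/T$.

Erasing the nodes with $k_j>K=\kappa(4T/i)^{25}$ changes $W_v$ by rank at most $i/2$. By Eq. (2), it leaves at most $CKT$ links. Bounding the Frobenius norm, we get $\sigma_i(W_v)\le C\kappa^{1/2}(T/i)^{13}$. Consequently, for any $J\subset V_v$ of size $x$,

$$\sum_{j\in J}\log(2k_j)+\sum_{i\le x}\log\big(2+\sigma_i(X)\big)\le C\phi(x),\tag{7}$$

$$\sum_i\log\big(1+\sigma_i(W_v)/\kappa^{30}\big)\le CT/\kappa.\tag{8}$$

**Lemma 2.** *Let $4\le r_0\le\kappa$ and let $F$ be $CT$-Lipschitz. If $|U(z)-F(s)|\le\Delta$ at the grid points with $|z|\ge r_0$, then $|F(s)|\le CL^2(\Delta+T/\kappa)$ for $\log r_0\le s\le30L$.*

*Proof.* By stability, each eigenvalue $\lambda_i$ satisfies $|z-\lambda_i|\ge|z|/4$ in the sector. So $U$ is $CT$-Lipschitz in $(s,\vartheta)$, and the hypothesis extends off the grid with $\Delta+C$. Also $|U|\le C\sum\log(1+|\lambda_i/z|)$. By Weyl's majorization inequality and Eq. (8), this is at most $CT/\kappa$ for $s\ge30L$.

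Let $f(s)=\int U\chi\,d\vartheta$, where $\chi$ is a smooth bump of integral one supported in $(-\pi/3,\pi/3)$. Harmonicity gives $f''=-\int(U-F)\chi''d\vartheta$. Thus $|f''|$ and $|f-F|$ are at most $C(\Delta+1)$. Linear extrapolation from $s=30L$ and $s=60L$ gives the claim. ∎

We also need to know that determinants rarely cancel. The following estimate is in the spirit of Barvinok's [10]. Let $f$ be affine in each of several blocks of independent variables, uniform in $[-b,b]$, and let the blocks have sizes $e_1,e_2,\dots$. Then

$$E\big(\max|f|/|f|\big)^{1/2}\le\prod_l4\sqrt{e_l+1}.\tag{9}$$

For one block, write $f=a_0+\sum a_i\xi_i$. If $|a_0|\ge2b\sum|a_i|$, then $|f|\ge\max|f|/3$. Otherwise, condition on all variables except the one with the largest coefficient. In both cases $\Pr(|f|\le\delta\max|f|)\le3(e_1+1)\delta$, which integrates to Eq. (9). For several blocks, integrate them in turn, replacing each by its value at a maximizer.

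A determinant is affine in the row and in the column brought by a node. Under $Q_k$, that node thus contributes a factor at most $16(k+1)$ to Eq. (9). For a fixed set $B$ of labels, form $X_B$ from the entries drawn at admission. Applying Eq. (1) to its members in turn gives $E[\,|\det X_B|^{-1/2}\prod_{j\in B}k_j^{-3}]\le C^{|B|}$. By a union bound, on the grid,

$$\log|\det X_B|\ge-C\phi(|B|)-C\sqrt T\qquad\text{for all }B\subset V_v.\tag{10}$$

### ii. Hubs undo fine tuning

Random perturbations are known to regularize nonnormal matrices [11], and so does the addition of random rows and columns [7]. We need a statement of this kind for rows and columns that are themselves selected.

**Proposition 1.** *There are constants $C_1,C_2$ with the following property. Let $w=v-u$ and $O=V_v\cap[1,u]$, and suppose that $V_v\setminus O$ contains $h$ hubs. Let $\beta<1$ be a multiple of $1/T$ with*

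$$\beta\kappa h\ge C_1\big[\phi(h)+q\phi(w)+\sqrt T\big].$$

*Then, on the grid and for $\tau\le\beta e^{-C_2TL/h}$,*

$$\log|\det X|\ge H_\tau(X_O)-C\big[\phi(w)+\phi(\beta T)+\sqrt T\big].$$

*Proof.* **Step 1: maximizing over the new entries.** Let $M$ be the maximum of $|\det X|$ when the nonzero entries brought by $V_v\setminus O$ range over $[-b,b]$. Eq. (9), Markov's inequality and Lemma 1 give

$$\log|\det X|\ge\log M-C\phi(w)-C\sqrt T.$$

**Step 2: passing to an off-diagonal block.** Let $G=X_O^{-1}$. Let $R$ and $S$ be the rows and the columns of $W_v$ that join the $h$ hubs to $O$, and put $\Gamma=RGS$. Among the new links, keep only those between $O$ and a set $I$ of hubs. The Schur complement formula shows that

$$|z|^{h-|I|}\,|\det X_O|\,|\det(z-\Gamma_I)|\le M.$$

Expanding $\det\Gamma_I$ in the principal minors of $z-\Gamma_I$, we obtain $|\det X_O\det\Gamma_I|\le2^hM$.

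We now use Gurvits's inequality [12]. Let $A_1,\dots,A_h$ be positive semidefinite $h\times h$ matrices with positive definite sum, and let $p(y)=\det\sum y_jA_j$. Then the coefficient of $y_1\cdots y_h$ in $p$ is at least $(h!/h^h)\inf_{y>0}p(y)/(y_1\cdots y_h)$. Related bounds on sums of minors appear in Ref. [13]. Take $p(y)=\det(\operatorname{diag}y+\Gamma^*\operatorname{diag}(y)\Gamma)$. The Cauchy–Binet formula turns the inequality into

$$\sum_I|\det\Gamma_I|^2\ge e^{-h}\inf_{y>0}\sum_{|I|=|I'|}\frac{\prod_{j\in I}y_j}{\prod_{j\in I'}y_j}\,|\det\Gamma_{I,I'}|^2 .$$

Keep only the terms with $I$ in the half of the hubs where $y$ is largest and $I'$ in the other half. Writing $D(Y)=\log\det(1+Y^*Y)$, we find

$$2\log M\ge2\log|\det X_O|+\min D(R_1GS_2)-Ch.\tag{11}$$

The minimum is over splittings of the hubs into halves, with $R_1$ the rows of the first half and $S_2$ the columns of the second.

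**Step 3: hubs detect large rows.** Put $g=h/2$ and $\ell=C_2TL/(4h)$. It suffices to treat $\tau=\beta e^{-4\ell}$. Let $Y$ be a matrix with rows indexed by $O$, independent of $R_1$ under $Q$. We claim that, except with $Q$-probability $2^g(e^{-\beta\kappa}+e^{-\ell}/b)^{g/2}$, either $D(R_1Y)\ge g\ell$, or there is $B$ with $|B|\le\beta T$ and

$$D(\sqrt\tau\,Y_{O\setminus B})\le D(R_1Y)+\beta T.\tag{12}$$

Here the subscript on $Y$ selects rows.

Expose the rows of $R_1$ one at a time. If $R'$ is the exposed part, put

$$\Sigma=Y\big(1+(R'Y)^*R'Y\big)^{-1}Y^*,\qquad B=\{i:\Sigma_{ii}>e^{4\ell}\}.$$

The next row $r$ increases $D(R'Y)$ by $\log(1+r\Sigma r^T)$. Appending the rows $\sqrt\tau\,Y_{O\setminus B}$ instead would increase it by at most $\tau\sum_{i\notin B}\Sigma_{ii}\le\beta T$. So Eq. (12) holds if $|B|\le\beta T$ at some stage.

While $|B|>\beta T$, the row $r$ has a nonzero entry $r_i$ with $i\in B$, except with probability $e^{-\beta\kappa}$. Given the other entries, $r\Sigma r^T\ge(r_i-a)^2\Sigma_{ii}$ for some real $a$. The increment is then at least $2\ell$, except with probability $e^{-\ell}/b$. If half of the $g$ rows succeed, $D(R_1Y)\ge g\ell$. This proves the claim.

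**Step 4: restoring the rows in $B$.** Suppose that $Y=GE$. Stack the identity on top of $\sqrt\tau\,Y_{O\setminus B}$ to form $Y_0$. Since $X_OY=E$,

$$\sqrt\tau\,Y_B=ZY_0,\qquad Z=X_B^{-1}\big[\sqrt\tau E_B,\ -X_{B,O\setminus B}\big].$$

Thus $1+\tau Y^*Y=Y_0^*(1+Z^*Z)Y_0$, and

$$D(\sqrt\tau\,Y)-D(\sqrt\tau\,Y_{O\setminus B})\le D(Z)=\log\frac{\det(X_{B,O}X_{B,O}^*+\tau E_BE_B^*)}{|\det X_B|^2}.$$

If $E=S_2$ or $E=\sqrt\tau\,1$, this is at most $C\phi(\beta T)+C\sqrt T$, by Eqs. (7) and (10).

**Step 5: conclusion.** Apply Steps 3 and 4 to $Y=GS_2$. Apply them again to the transposed problem, with $Y=\sqrt\tau\,G^T$ and rows $S_2^T$. Together they give

$$D(R_1GS_2)\ge\min\{g\ell,\,D(\tau G)\}-C\phi(\beta T)-C\sqrt T.$$

For large $C_1$ and $C_2$, the failure probability summed over the at most $2^h$ splittings is small enough for Lemma 1, with $J$ the set of hubs. Finally,

$$D(\tau G)=2H_\tau(X_O)-2\log|\det X_O|\le CTL\le g\ell,$$

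by Eqs. (7) and (10). Substituting in Eq. (11) and using Step 1 completes the proof. ∎

### iii. Growth with any number of extinctions

For large $\eta$, the quantity $H_\eta$ is insensitive to selection, so we can study it under $Q$. The calculation uses the cavity equations for non-Hermitian matrices [14, 15], with errors that do not depend on the degrees. Let $\mathcal N_\eta=\sum_i\eta^2/(\sigma_i^2+\eta^2)$.

**Lemma 3.** *Let $W$ be an $n\times n$ matrix with zero diagonal and independent centered entries in $[-b,b]$, of variances $\alpha_{ij}=\alpha_{ji}$. For $4b\le\eta\le|z|$,*

$$|\partial_\vartheta EH_\eta|\le Cn/\eta,\qquad|\partial_sEH_\eta|\le Cn,\qquad E\mathcal N_\eta\le Cn(1/\eta+\eta/|z|).$$

*If $m$ nodes have mutual variances at least $\alpha_0$, then*

$$\partial_sEH_\eta-n\le-\tfrac1{10}\big(m-1-2|z|^2/\alpha_0\big)+Cn/\eta.$$

*Proof.* Write

$$\begin{pmatrix}\eta&X\\-X^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}\mathcal P&-\mathcal G^*\\\mathcal G&\mathcal P'\end{pmatrix},\qquad x_i=\mathcal P_{ii},\quad x_i'=\mathcal P'_{ii}.$$

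The blocks $\mathcal P,\mathcal P'$ are positive definite, and $dH_\eta=\operatorname{Re}(\operatorname{tr}\mathcal G\,dz)$. Each row of the inverse has squared norm equal to its diagonal entry divided by $\eta$ (the Ward identity).

Let $r$ and $r'$ be row and column $i$ of $W$, and let a tilde denote the system without node $i$. Put

$$A=\eta+r\tilde{\mathcal P}'r^T,\qquad A'=\eta+r'^T\tilde{\mathcal P}r',\qquad f=r\tilde{\mathcal G}r',\qquad\Omega=AA'+|z-f|^2.$$

The Schur complement formula gives

$$x_i=A'/\Omega,\qquad x_i'=A/\Omega,\qquad\mathcal G_{ii}=\overline{(z-f)}/\Omega.$$

Define $a_i=\eta+\sum_j\alpha_{ij}x_j'$, $a_i'=\eta+\sum_j\alpha_{ij}x_j$, and

$$e_i=|a_i/A-1|+|a_i'/A'-1|+|f|/\sqrt{AA'}.$$

We first show that $Ee_i\le C/\eta$. Given the system without $i$, the variables $A,A'$ are independent, with means $\bar A,\bar A'\ge\eta$. The Ward identity gives $\operatorname{Var}A\le2b^2\bar A/\eta$ and $E|f|^2\le b^2\bar A/\eta$. Since $A\ge\eta$,

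$$|\bar A/A-1|\le2|A-\bar A|/\bar A+2(A-\bar A)^2/(\eta\bar A),$$

which has mean at most $C/\eta$. Removing $i$ changes the inverse by a matrix of rank at most two and norm at most $2/\eta$, so $|a_i-\bar A|\le4b^2/\eta$. This bounds the first term of $e_i$, and the second is alike. The third follows by Cauchy–Schwarz.

Put $\omega_i=AA'/\Omega\in[0,1]$. The formulas above imply

$$|z\mathcal G_{ii}-1+\omega_i|\le e_i,\qquad|x_ia_i-x_i'a_i'|\le e_i,\qquad|z|\sqrt{x_ix_i'}\le\tfrac12+e_i.$$

The first inequality gives both derivative bounds, and also $\partial_sH_\eta\le n-\sum\omega_i+\sum e_i$.

Sum the second inequality over the set where $x_i>x_i'$. The terms $\alpha_{ij}(x_ix_j'-x_i'x_j)$ cancel for $j$ in this set and are nonnegative for $j$ outside it. Hence $\eta\sum(x_i-x_i')_+\le\sum e_i$. Now $\mathcal N_\eta=\eta\sum x_i$ and $x_i\le(x_i-x_i')_++\sqrt{x_ix_i'}$, so the third inequality gives the bound on $E\mathcal N_\eta$.

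Finally, suppose that $m'$ of the $m$ given nodes satisfy $\omega_i,e_i\le1/10$. For each of them $\Omega\le1.2|z|^2$, so $x_i\ge a_i'/(2|z|^2)$. The one with the smallest $x_i$ has $a_i'\ge\alpha_0(m'-1)x_i$. Thus $m'\le1+2|z|^2/\alpha_0$, while $\sum(\omega_i+e_i)\ge(m-m')/10$. ∎

The fluctuations are controlled as in Ref. [16]. By Talagrand's inequality [17], a convex $1$-Lipschitz function of independent variables in $[-b,b]$ deviates from its mean by more than $C\sqrt y$ with probability at most $e^{-y}$, for $y\ge1$. Both $\log(\sigma^2+\eta^2)$ and $\eta^2/(\sigma^2+\eta^2)$ are differences of even convex functions of $\sigma$ with Lipschitz constant $C/\eta$. Summed over singular values, such functions are convex and $C\sqrt n/\eta$-Lipschitz in the entries. Hence, except with probability $4e^{-y}$,

$$|H_\eta-EH_\eta|+|\mathcal N_\eta-E\mathcal N_\eta|\le C\sqrt{ny}/\eta.\tag{13}$$

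*Proof of Theorem 1.* Let $(v_0,\kappa)$ maximize $k^{1/25}N_v(k)$ over $v\le T$ and $k\ge1$, and suppose that the maximum exceeds $A_0T$. Then $A_0^{25}\le\kappa\le T$, and Eq. (6) holds. With $\varepsilon=\kappa^{-1/25}$, the set $V_{v_0}$ contains at least $\varepsilon T$ hubs.

Cut the labels between the median hub and $v_0$ into intervals of length at most $\varepsilon^2T$. One interval $(u,v]$ contains $h=\varepsilon^3T/5$ of these hubs, and $O=V_v\cap[1,u]$ contains at least $\varepsilon T/2$. Proposition 1 applies with $\beta=\varepsilon^2$ and $\log(1/\tau)=CL\varepsilon^{-3}$.

Take $\eta=\varepsilon^{-5}$ and $r_0=\varepsilon^{-10}$. Consider the record of the whole interval $(0,v]$ with $J=O$, whose cost is at most $CTL$. Its law $Q$ has symmetric variances $b^2p_{\max(i,j)}/3$. Define

$$F(s)=E_QH_\eta(X_O)\big|_{z=e^s}-|O|s.$$

Lemmas 1 and 3 and Eq. (13) show that, at grid points with $|z|\ge r_0$,

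$$|H_\eta(X_O)-|O|s-F(s)|+\mathcal N_\eta(X_O)\le C\varepsilon^5TL.$$

Comparing the singular values one at a time,

$$H_\eta(X_O)-H_\tau(X_O)\le2\mathcal N_\eta(X_O)\log(\eta/\tau)\le C\varepsilon^2TL^2.$$

Proposition 1 therefore bounds $U$ from below by $F-C\varepsilon^2TL^2$. In the other direction, interlacing gives $\sigma_{i+2w}(X)\le\sigma_i(X_O)$, so $\log|\det X|\le H_\eta(X_O)+C\phi(w)$. Lemma 2 now yields

$$|F(s)|\le C\varepsilon^2TL^4\qquad\text{for }\log r_0\le s\le1+\log r_0.$$

On this same interval, apply the last part of Lemma 3 with $m=\varepsilon T/2$ and $\alpha_0=b^2\kappa/(3T)$. Since $|z|^2/\alpha_0\le C\varepsilon^5T$, it gives $F'\le-\varepsilon T/30$. Hence $1\le C\varepsilon L^4$, which is false when $A_0$ is large. ∎

### iv. Growth without extinctions

Let $q=0$. Theorem 1 and Eq. (5) now allow us to work with any fixed $\tau>0$. Following Godsil and Gutman [18] (see also Ref. [8]), we multiply the links by independent random signs and average over them:

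$$e^{\Psi_n(s)}=|z|^{-2n}E_{\rm signs}\det(X^*X+\tau^2).$$

Expand the determinant as a sum of squared minors. The cross terms vanish on averaging, which leaves

$$e^{\Psi_n(s)}=\sum_{\mathcal F}\tau^{2\,\#\text{paths}}\,|z|^{-2\,\#\text{nodes}}\prod_{ij\in\mathcal F}W_{ij}^2.\tag{14}$$

Here $\mathcal F$ runs over families of disjoint directed cycles and paths, and single nodes count as paths. Thus $\Psi_n$ is nonnegative, nondecreasing in $n$, independent of $\vartheta$, and $2n$-Lipschitz in $s$.

For fixed $\kappa$ and $\tau$, almost surely and uniformly in the sector,

$$2H_\tau(X)-2ns=\Psi_n(s)+o(n).\tag{15}$$

It suffices to show that $H_\tau$ varies by $o(n)$ over all choices of signs. Delete the nodes with $k_j>K$, and then those with more than $K^2$ remaining neighbors. By Theorem 1 and Eq. (2), the deleted fraction tends to zero as $K\to\infty$. So does the change in $H_\tau/n$, by interlacing and Eq. (7), whose proof does not involve the signs.

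The remaining matrix has bounded norm, so the logarithm in $H_\tau$ can be uniformly approximated by a polynomial in $X^*X$. By Eq. (5), all but $o(n)$ nodes have a neighborhood of any fixed radius that is a tree without double links. On such a tree, any change of signs is a conjugation by a diagonal matrix of signs. It leaves the diagonal entry of the polynomial unchanged, which proves Eq. (15).

**Lemma 4.** *Let $\kappa$ be large and $\tau=e^{-\kappa^{10}}$. Almost surely for all large $n$, if $(n,2n]$ contains at least $n\kappa^{-3}$ hubs, then $\Psi_n(\log4)\le CnL^4/\kappa$.*

*Proof.* Take $T=2n$ and cut $(n,2n]$ into $\kappa^6$ equal intervals. At least $\kappa^3/3$ of them contain $h=n\kappa^{-9}/2$ hubs or more. By Eq. (7), $\Psi_T\le CTL$. So one of these intervals $(u,v]$ satisfies $\int(\Psi_v-\Psi_u)\,ds\le CTL^2\kappa^{-3}$, where the integral runs over the sector. The integrand is nonnegative and $2T$-Lipschitz, so it is everywhere at most $CT/\kappa$.

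Apply Proposition 1 with $\beta=CL/\kappa$. Together with Eq. (15), it gives

$$\tfrac12\Psi_u-CTL^2/\kappa\le U\le\tfrac12\Psi_v+o(T).$$

Lemma 2, with $F=\Psi_v/2$ and $r_0=4$, now bounds $\Psi_v(\log4)\ge\Psi_n(\log4)$. ∎

**Lemma 5.** *Let $0<\nu<2$ and let $\kappa$ be large. Almost surely for all large $n$, if $(n,n']\subset(n,2n]$ contains $m=n\kappa^{-\nu}$ hubs, then $\Psi_{n'}(\log4)\ge m+2\log\tau-C$ for every $\tau>0$.*

*Proof.* We work under $Q$, with $J$ the set of these hubs, at cost at most $CmL$. Call $i\to j$ an *arc* if $|W_{ij}|\ge b/2$. Each arc between a hub and $[1,n]$ has probability at least $\kappa/(4n)$. Mark the nodes of $[1,n]$ independently with probability $\rho=\min\{1,(b/(8e))^4\}$. At least $\rho n/2$ are marked, except with probability $e^{-cn}$.

Go through the hubs in order. If possible, assign to each one $\kappa^{\nu/2}$ marked nodes to which it has an arc and which are still unassigned. At least $\rho n/4$ marked nodes are always unassigned, so each attempt fails with probability at most $e^{-c\kappa}$. At least half of the hubs succeed, except with probability $2^me^{-c\kappa m}$.

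Write $j\Rightarrow j'$ if a node assigned to $j$ has an arc to the hub $j'$. These arcs have not been examined yet. Except with probability $4^m\exp(-cm\kappa^{1-\nu/2})$, any set of $m/8$ successful hubs has an arrow to any disjoint set of the same kind.

We then use the depth first search argument of Ref. [19]. Stop the search when the finished and unvisited sets have equal size. No arrow leads from the former to the latter, so the stack is a path of more than $m/4$ hubs. This yields a directed path of arcs that alternates between $l=m/4$ hubs and $l$ marked nodes.

For large $\kappa$, all the failure probabilities are small enough for Lemma 1. In the selected network, a random marking therefore supports such a path with probability at least $1/2$. A given alternating path is marked with probability $\rho^l$, so there are at least $\rho^{-l}/2$ of them. At $|z|=4$, each contributes at least $c\tau^2(b/8)^{4l}$ to Eq. (14). ∎

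*Proof of Theorem 2.* Suppose that $\kappa$ is $\nu$-heavy at size $n$. Consider the intervals $(n_0,2n_0]$ with $n_0=n/2,n/4,\dots$ and $n_0\ge n\kappa^{-\nu}$. They omit fewer than $2n\kappa^{-\nu}$ labels, so one of them contains at least $6m$ hubs, where $m=n_0\kappa^{-\nu}$.

For (a), let $n'$ be the label of its $m$th hub. Lemma 5 applies to $(n_0,n']$ and Lemma 4 to $(n',2n']$. Hence

$$n_0\kappa^{-\nu}+2\log\tau-C\le Cn_0L^4/\kappa.$$

For $\nu<1$ and fixed large $\kappa$, this fails when $n$ is large.

If (b) were false, then for every $K_0$ there would be $K_1$ such that every large size has a $\nu$-heavy value in $[K_0,K_1]$. Fix one such pair with $K_0$ large. Lemma 5 and monotonicity give

$$\Psi_n(\log4)\ge nK_1^{-4}+2\log\tau-C$$

for all large $n$ and all $\tau$. By the same assumption, there are arbitrarily large $\kappa$ that are $\nu$-heavy infinitely often. For each of them, Lemma 4 gives $\Psi_n(\log4)\le CnL^4/\kappa$ at infinitely many sizes. The two bounds are incompatible once $\kappa$ is large. ∎

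## V. Discussion

The results confirm the central proposal of Refs. [2, 3]: a stability test alone keeps typical arrival degrees bounded, although most candidates are densely connected. They also show the limits of this mechanism. Nodes that close no feedback loop are always admitted, so selection has a bounded cost per node. That is not enough to arrange many hubs into a stable configuration.

The bounds on $\gamma$ fit the numerical picture. Exponents below two were reported only when the global stability test was replaced by a local one, and exponents below three appeared for sufficiently large $q$ [2]. Corollary 2 shows that extinctions are necessary for a limiting exponent below three, whatever the interaction strength. The square root growth law also has a simple origin: trials with bounded $k$ have frequency of order $1/n$, and they supply most of the surviving nodes.

Several questions remain open. Theorems 1 and 2 are unconditional, and so is the growth law for $q=0$. For $q>0$, however, we have not proved that runs are steady. We have not proved for any $q$ that the degree distribution converges, and without convergence we cannot exclude that a vanishing fraction of very large hubs carries most of the links. The exponent $1/25$ was not optimized, and the estimates are asymptotic, so they say nothing about networks of two hundred nodes. Finally, it remains to decide whether extinctions can sustain $2<\gamma<3$ at arbitrarily large sizes.
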